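# Derived Picard groups of preprojective algebras in all Dynkin types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizuno proved that, over an algebraically closed field, the derived Picard group of a preprojective algebra of type $A$ or $D$ is the semidirect product of a braid group and the outer automorphism group. He left type $E$ open. We prove this decomposition in all Dynkin types $A$–$G$ over every perfect field, and we compute the group completely for types $ADE$ in characteristic zero. We also classify the tilting complexes and decompose the derived Picard groups of the Geiss–Leclerc–Schröer preprojective algebras of Dynkin type. For these algebras Mizuno's form of the decomposition can fail.

## 1. Introduction

Modules are right modules. For a finite-dimensional $k$-algebra $A$, let $\operatorname{DPic}(A)$ be the group of two-sided tilting complexes over $k$ under $\otimes^{\mathbf L}_A$, and let $\operatorname{Pic}(A)$ be the subgroup of invertible bimodules. If $A$ is basic, then $\operatorname{Pic}(A)=\operatorname{Out}(A)$. We write $\operatorname{Out}_1(A)$ for the subgroup of $\operatorname{Out}(A)$ fixing every simple module.

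Let $\Delta$ be a finite disjoint union of $ADE$ diagrams. The preprojective algebra $\Pi_k(\Delta)$ has an arrow $a_{ij}=e_ia_{ij}e_j$ for each ordered pair of adjacent vertices, and relations $\sum_j a_{ij}a_{ji}=0$. Let $W$ be the Weyl group, $\operatorname{Br}=\operatorname{Br}(\Delta)$ the Artin braid group, and $\iota$ the diagram involution given by $-w_0$.

For a set $J$ of vertices, let $w_J$ be the longest element of $W_J$ and $\delta_J\in\operatorname{Br}$ its positive lift. For $\Sigma\le\operatorname{Aut}\Delta$, the fixed subgroup $\operatorname{Br}^\Sigma$ is the Artin group of the Coxeter group $W^\Sigma$. Its standard generators are the $\delta_J$, where $J$ runs over the $\Sigma$-orbits [Cr, Mi].

### Known results

Let $K$ be algebraically closed and $\Delta$ connected. Aihara and Mizuno [AM] showed that $\operatorname{Br}^\iota$ parametrises the basic tilting complexes of $\Pi_K(\Delta)$. Mizuno [M] lifted this parametrisation to a homomorphism into the derived Picard group and proved
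$$\operatorname{DPic}(\Pi_K(\Delta))\cong \operatorname{Br}^\iota\rtimes\operatorname{Out}(\Pi_K(\Delta))\qquad\text{for }\Delta=A_n,\ D_n .$$
His proof lifts automorphisms to the affine preprojective algebra. It uses Iyama's description of the automorphisms in type $A$ and explicit calculations in type $D$.

The later work that I know on these and related algebras, such as [KKKMM, Ka], concerns one-sided complexes. For the algebras $\Pi(C,D)$ of Geiss, Leclerc and Schröer [GLS], Fu and Geng [FG] classified the support $\tau$-tilting modules, equivalently the two-term silting complexes.

### New results

**Theorem A.** *Let $k$ be a perfect field with algebraic closure $K$. Let $A$ be a finite-dimensional $k$-algebra such that $A_K=A\otimes_kK$ is Morita equivalent to $\Pi_K(\Delta)$. Let $\Sigma\le\operatorname{Aut}\Delta$ be generated by $\iota$ and by the permutations of the simple $A_K$-modules induced by $\operatorname{Gal}(K/k)$. Then*
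$$\operatorname{DPic}(A)\cong\operatorname{Br}(\Delta)^\Sigma\rtimes\operatorname{Pic}(A),$$
*where $\operatorname{Pic}(A)$ acts through diagram automorphisms. The group $\operatorname{Br}(\Delta)^\Sigma$ acts simply transitively on the basic tilting complexes of $A$.*

The case $k=K$, $\Delta=E_6,E_7,E_8$ settles the case left open in [M], in every characteristic. The theorem also covers the preprojective algebras of Dynkin species.

**Corollary.** *Let $H$ be a basic connected representation-finite hereditary algebra over a perfect field, and let $A=T_H\operatorname{Ext}^1_H(H^*,H)$ be its preprojective algebra. Then $\operatorname{DPic}(A)\cong\operatorname{Br}(X)\rtimes\operatorname{Out}(A)$, with $X$ as follows.*

| type of $H$ | $A_n$ | $B_n,C_n$ | $D_{2n}$ | $D_{2n+1}$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $X$ | $B_{\lceil n/2\rceil}$ | $B_n$ | $D_{2n}$ | $B_{2n}$ | $F_4$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |

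For the next result we use three families of groups:

- $J_m=\operatorname{Aut}_k(k[t]/(t^{m+1}))$;
- $J_m^{\rm odd}$, the group of automorphisms of $k[t]/(t^{2m})$ sending $t$ to an odd polynomial;
- $G(d_1,\dots,d_r)=k^r\rtimes k^\times$, where $k^\times$ acts with weights $d_1,\dots,d_r$.

**Theorem B.** *If $\operatorname{char}k=0$, the derived Picard group of $\Pi_k(\Delta)$ is as follows.*

| $\Delta$ | $\operatorname{DPic}(\Pi_k(\Delta))$ |
|---|---|
| $A_n$, $n\ge2$ | $\operatorname{Br}(B_{\lceil n/2\rceil})\times\mathbb Z/2\times J_{\lfloor n/2\rfloor}$ |
| $D_{2m+1}$, $m\ge 2$ | $\operatorname{Br}(B_{2m})\times\mathbb Z/2\times J_m^{\rm odd}$ |
| $D_{2m+2}$, $m\ge1$ | $(\operatorname{Br}(D_{2m+2})\rtimes\operatorname{Aut}\Delta)\times J_m^{\rm odd}$ |
| $E_6$ | $\operatorname{Br}(F_4)\times\mathbb Z/2\times G(3,4)$ |
| $E_7$ | $\operatorname{Br}(E_7)\times G(4,6)$ |
| $E_8$ | $\operatorname{Br}(E_8)\times G(6,10,12)$ |

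**Theorem C.** *Let $C$ be a connected Cartan matrix of any Dynkin type, with Artin group $\operatorname{Br}$ and involution $\iota=-w_0$. Let $D$ be any symmetrizer, and let $A=\Pi(C,D)$ over an algebraically closed field.*

1. *$\operatorname{Br}^\iota$ embeds in $\operatorname{DPic}(A)$ and acts simply transitively on the basic tilting complexes. In particular, every algebra derived equivalent to $A$ is Morita equivalent to $A$.*
2. *$\operatorname{DPic}(A)\cong\operatorname{Out}_1(A)\rtimes(\operatorname{Br}^\iota\rtimes\operatorname{Aut}C)$.*
3. *If $C$ has type $D_n$ or $E_n$ and the symmetrizer is not the identity matrix, then $\operatorname{Out}(A)$ has no normal complement in $\operatorname{DPic}(A)$.*

The idea behind Theorem A is to characterise the braid generators intrinsically, by their zeroth cohomology bimodules. This makes it unnecessary to compute or lift automorphisms in types $D$ and $E$. We do not compute $\operatorname{Out}_1$ explicitly outside the setting of Theorem B.

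## 2. Preliminaries

Let $\Lambda$ be a basic algebra over an algebraically closed field $K$. We identify $\phi\in\operatorname{Out}(\Lambda)$ with the bimodule $\Lambda_\phi$. Conjugation by $\phi$ in $\operatorname{DPic}(\Lambda)$ is then transport of structure along $\phi$. A complex is *two-term* if, as a complex of right modules, it is quasi-isomorphic to a complex of finitely generated projectives in degrees $-1,0$.

We use three standard facts.

**(S1)** Two elements $X,Y\in\operatorname{DPic}(\Lambda)$ are isomorphic in $\mathcal D(\Lambda)$ if and only if $X\in\operatorname{Out}(\Lambda)\,Y$ [RZ, Proposition 2.3].

**(S2)** A basic two-term tilting complex $U$ is determined by $H^0U$, and $\operatorname{Fac}H^0U=\{M:\operatorname{Hom}(U,M[1])=0\}$ [AIR].

**(S3)** If there are only finitely many basic support $\tau$-tilting modules, then $M\mapsto\operatorname{Fac}M$ is a bijection from them to the set of all torsion classes [AIR, DIJ].

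For a preprojective algebra $\Lambda$, put $I_i=\Lambda(1-e_i)\Lambda$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $I_w=I_{i_1}\cdots I_{i_l}$. This is independent of the expression, also for the algebras $\Pi(C,D)$; see [M, §2.4] and [FG]. An automorphism inducing the permutation $\pi$ of the vertices sends $I_w$ to $I_{\pi(w)}$.

With $e_J=\sum_{j\in J}e_j$, we have in Dynkin type
$$I_{w_J}=\Lambda(1-e_J)\Lambda. \tag{2.1}$$
Indeed, the right side is idempotent and lies in each $I_j$ with $j\in J$, so it lies in $I_{w_J}$. Also $I_{w_J}I_j=I_{w_J}$ for $j\in J$, since $I_j^2=I_j$ and $w_J$ has a reduced expression ending in $s_j$. So the quotient of the left side by the right side has no simple quotient, and is zero.

Now let $\Lambda=\Pi_K(\Delta)$ with $\Delta$ connected, of Coxeter number $h$. This algebra is self-injective and graded by path length, and $\operatorname{soc}\Lambda=\bigoplus_u e_u\Lambda_{h-2}e_{\iota u}$ [BBK]. Let $\widetilde\Lambda$ be the completed preprojective algebra of the extended diagram, with ideals $\widetilde I_w$. For $w\in W^\iota$ set
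$$T_w=\tau^{\ge-1}\bigl(\Lambda\otimes^{\mathbf L}_{\widetilde\Lambda}\widetilde I_w\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda\bigr).$$
We use the following results of [M], numbered as in the arXiv version. The first three hold in all types $ADE$.

**(M1)** $T_w$ is two-term, $H^0T_w\cong I_w$ as bimodules, and $T_{w_0}\cong\Lambda^*[1]$ (Lemma 3.3, Proposition 3.4).

**(M2)** $T_w\in\operatorname{DPic}(\Lambda)$, and $T_vT_w=T_{vw}$ when lengths add. Hence there is a homomorphism $\rho:\operatorname{Br}^\iota\to\operatorname{DPic}(\Lambda)$ sending the positive lift of $w$ to $T_w$ (Propositions 3.7 and 3.9).

**(M3)** The map $b\mapsto\rho(b)_\Lambda$ is a bijection onto the basic tilting complexes (Theorem 3.13).

**(M4)** In type $A_{2n}$, $\operatorname{Out}(\Lambda)$ centralises the image of $\rho$ (Theorem 4.4).

## 3. Algebraically closed fields

**Lemma 3.1.** *Let $\Lambda$ be a self-injective algebra given by a quiver with admissible relations. Let $I$ be an ideal and $L=\{x:xI=0\}$. Suppose that $L\subseteq\operatorname{rad}\Lambda$, and that $e_uLe_v=0$ whenever $e_u\Lambda e_v$ contains an arrow. If $\psi\in\operatorname{Aut}\Lambda$ and ${}_\psi I\cong I$ as bimodules, then $\psi$ is inner.*

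*Proof.* Let $f:I\to I$ be a right-linear bijection with $f(xy)=\psi(x)f(y)$ for $x\in\Lambda$ and $y\in I$. By self-injectivity, $f$ and $f^{-1}$ are left multiplications by elements $c,c'\in\Lambda$. Then $cc'-1\in L\subseteq\operatorname{rad}\Lambda$, so $c$ is a unit. Moreover $cx-\psi(x)c\in L$ for all $x$. Replacing $\psi$ by $c^{-1}\psi(-)c$, we may assume that $\psi\equiv\mathrm{id}\pmod L$.

The element $d=\sum_u\psi(e_u)e_u$ lies in $1+L$ and satisfies $\psi(e_u)d=de_u$. Replacing $\psi$ by $d^{-1}\psi(-)d$, we may assume in addition that $\psi$ fixes every $e_u$. For an arrow $a\in e_u\Lambda e_v$ we now have $\psi(a)-a\in e_uLe_v=0$. Thus $\psi=\mathrm{id}$. ∎

**Proposition 3.2.** *Let $\Delta$ be connected, not of type $A_1$ or $A_{2n}$. Let $\Lambda=\Pi_K(\Delta)$ and let $J$ be an $\iota$-orbit. Then $T_{w_J}$ is the only two-term element $X\in\operatorname{DPic}(\Lambda)$ with $H^0X\cong I_{w_J}$ as bimodules.*

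*Proof.* Put $I=I_{w_J}$. By (S2) and (S1), $X\cong{}_\psi T_{w_J}$ for some automorphism $\psi$. Taking $H^0$ gives ${}_\psi I\cong I$.

In these types no vertex $u$ is adjacent to $\iota u$. So $J$ contains no edge, and (2.1) gives $I\supseteq\operatorname{rad}\Lambda$. Therefore the left annihilator $L$ of $I$ lies in $\operatorname{soc}\Lambda\subseteq\operatorname{rad}\Lambda$. For adjacent $u,v$ we have $v\ne\iota u$, so $e_uLe_v=0$. By Lemma 3.1, $\psi$ is inner. ∎

For disconnected $\Delta$, define $T_w$ and $\rho$ block by block.

**Proposition 3.3.** *For any $\Delta$ and $\Lambda=\Pi_K(\Delta)$, the map $\rho$ is injective and*
$$\operatorname{DPic}(\Lambda)=\rho(\operatorname{Br}^\iota)\rtimes\operatorname{Out}(\Lambda).$$
*If $\phi\in\operatorname{Out}(\Lambda)$ induces $\pi\in\operatorname{Aut}\Delta$, then $\phi\rho(b)\phi^{-1}=\rho(\pi b)$.*

*Proof.* Suppose first that $\Delta$ is connected. By (M3) and (S1), every element of $\operatorname{DPic}(\Lambda)$ is uniquely of the form $\phi\rho(b)$. It remains to prove the conjugation formula on generators.

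The formula is trivial in type $A_1$, and it is (M4) in type $A_{2n}$. In the other types, $\phi T_{w_J}\phi^{-1}$ is two-term with zeroth cohomology $\phi(I_{w_J})=I_{w_{\pi J}}$. By Proposition 3.2 it equals $T_{w_{\pi J}}$.

In general, an element of $\operatorname{DPic}(\Lambda)$ permutes the blocks, and derived equivalent blocks are isomorphic by (M3). So $\operatorname{DPic}(\Lambda)$ is generated by the derived Picard groups of the blocks and the permutations of identical blocks. The result follows from the connected case. ∎

## 4. Descent: proof of Theorem A

Let $k$ be perfect, $K=\bar k$, and $\mathcal G=\operatorname{Gal}(K/k)$.

Base change to $K$ is injective on isomorphism classes in the bounded derived category of a finite-dimensional algebra. Indeed, an isomorphism $X_K\cong Y_K$ is defined over an extension of some finite degree $m$. Restricting scalars gives $X^m\cong Y^m$, and Krull–Schmidt applies.

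Also, a bimodule complex $X$ is two-sided tilting if and only if $X_K$ is. This is because perfectness on each side, and invertibility of the two maps $A\to\mathbf R\mathrm{End}(X)$, can be tested after base change.

**Lemma 4.1.** *Let $E$ be a finite-dimensional $k$-algebra, and let $T\in\mathcal D^b(\operatorname{mod}E_K)$ be isomorphic to all its Galois conjugates. Suppose that $H^0T\cong M_K$ for an $E$-module $M$, and that $\operatorname{End}(T)\to\operatorname{End}(H^0T)$ induces an isomorphism modulo radicals. Then $T$ is the base change of a complex over $E$.*

*Proof.* The complex $T$ is defined over a finite Galois extension of $k$, say of degree $m$. Restricting scalars to $k$ gives a complex $Y$ such that $Y_K$ is a sum of $m$ conjugates of $T$. Thus $Y_K\cong T^m$, and so $H^0Y\cong M^m$.

Since $k$ is perfect, radicals commute with base change. Hence $\operatorname{End}(Y)\to\operatorname{End}(H^0Y)$ also induces an isomorphism modulo radicals. By lifting idempotents, $Y$ has a summand $Y'$ with $H^0Y'\cong M$.

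Now $Y'_K$ and $T$ are summands of $T^m$ with isomorphic zeroth cohomology. The corresponding idempotents of $\operatorname{End}(T^m)$ are therefore conjugate modulo the radical, and hence conjugate. So $Y'_K\cong T$. ∎

*Proof of Theorem A.* Choose a full idempotent $f\in A_K$ with $fA_Kf=\Lambda=\Pi_K(\Delta)$. Use it to identify bimodule complexes, and ideals, over $A_K$ and over $\Lambda$.

**Step 1. We have $\sigma(\rho(b))=\rho(\sigma b)$ for $\sigma\in\mathcal G$.**

The basic idempotents $f$ and $\sigma(f)$ are conjugate. So, after composing with an inner automorphism, $\sigma$ restricts to a semilinear automorphism of $\Lambda$. Write it as $\phi\sigma_0$, where $\phi$ is $K$-linear and $\sigma_0$ acts on the coefficients of paths. The map $\sigma_0$ extends to $\widetilde\Lambda$ and preserves every $\widetilde I_w$, so it fixes every $T_w$. Now apply Proposition 3.3 to $\phi$.

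**Step 2. For each $\Sigma$-orbit $J$, the complex $T=T_{w_J}$ is defined over $k$.**

We may assume that $A$ is indecomposable as a ring. Then $\mathcal G$ permutes the components of $\Delta$ transitively. If they have rank at most two, then $J=\Delta$, and $T=(A^*[1])_K$ by (M1).

Suppose the components have rank at least three. The ideal $I=I_{w_J}$ of $A_K$ is $\mathcal G$-stable, so it is the base change of an ideal of $A$. Let $L$ be the left annihilator of $I$ in $\Lambda$. Self-injectivity gives $\operatorname{End}_\Lambda(I)=\Lambda/L$. So the map $\operatorname{End}(T)\to\operatorname{End}(H^0T)$ of bimodule endomorphism rings is the natural map
$$Z(\Lambda)\to Z(\Lambda/L).$$

We claim that every edge $\{u,v\}$ of $\Delta$ carries an arrow not in $L$. If $v\notin J$, then $e_v\in I$, so $a_{uv}\notin L$; the case $u\notin J$ is symmetric. If $u,v\in J$, the edge is the middle edge of a component $A_{2n}$ with $n\ge2$. The other neighbour $v'$ of $v$ then lies outside $J$, and $a_{uv}a_{vv'}\neq0$. So again $a_{uv}\notin L$.

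Thus each block of $\Lambda$ has nonzero connected image in $\Lambda/L$. Hence $Z(\Lambda)\to Z(\Lambda/L)$ is an isomorphism modulo radicals. Lemma 4.1 applies with $E=A^{\rm op}\otimes_kA$.

**Step 3. Conclusion.**

View $\operatorname{DPic}(A)$ as a subgroup of $\operatorname{DPic}(A_K)^{\mathcal G}$. By Step 2 it contains $\rho(\operatorname{Br}^\Sigma)$.

Let $X\in\operatorname{DPic}(A)$, and write $X_K=\rho(b)x$ with $b\in\operatorname{Br}^\iota$ and $x\in\operatorname{Pic}(A_K)$. By Step 1 and uniqueness of this factorisation, $b\in\operatorname{Br}^\Sigma$. Hence $x\in\operatorname{DPic}(A)$. Both $x$ and $x^{-1}$ are concentrated in degree zero, so $x\in\operatorname{Pic}(A)$. The semidirect product decomposition and the action now follow from Proposition 3.3.

Finally, let $U$ be a tilting complex over $A$. By (M3), $\operatorname{add}U_K=\operatorname{add}\rho(b)$ for a unique $b\in\operatorname{Br}^\iota$. By Step 1, $b\in\operatorname{Br}^\Sigma$. The complex $U\otimes^{\mathbf L}_A\rho(b)^{-1}$ is a projective generator, since it becomes one over $K$. This proves simple transitivity. ∎

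*Proof of the Corollary.* Since $k$ is perfect, $H_K$ is hereditary and representation-finite. It is therefore Morita equivalent to the path algebra of a quiver whose underlying graph is some $\Delta$. The tensor algebra construction commutes with base change and Morita equivalence, so $A_K$ is Morita equivalent to $\Pi_K(\Delta)$ by [Ri].

The group $\mathcal G$ acts on this quiver, transitively on components, and the Weyl group of $H$ is the folded group $W^{\mathcal G}$. If the stabiliser of a component $\Delta'$ acts trivially on it, then $H$ has type $\Delta'$ and $\operatorname{Br}^\Sigma\cong\operatorname{Br}(\Delta')^\iota$. Otherwise $H$ is not simply laced, and the image of the stabiliser contains $\iota|_{\Delta'}$. Then $\operatorname{Br}^\Sigma=\operatorname{Br}^{\mathcal G}$ is the Artin group of the type of $H$. ∎

## 5. Characteristic zero: proof of Theorem B

Let $\operatorname{char}k=0$ and $\Pi=\Pi_k(\Delta)$, with $\Delta$ connected of rank at least two. Let $Z$ be the centre of $\Pi$, and put $\bar Z=Z/(Z\cap\operatorname{soc}\Pi)$.

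Colour the vertices black and white so that neighbours differ. Give *weight* $1$ to the arrows starting at black vertices and weight $0$ to the others. A cycle of length $2d$ has weight $d$. Let $\theta$ be the derivation $\theta(x)=\operatorname{wt}(x)\,x$.

**Lemma 5.1.** *The map $z\mapsto z\theta$ is an isomorphism $\bar Z\to HH^1(\Pi)$. Moreover:*

- *in type $A_n$, $\bar Z=k[t]/(t^{\lfloor n/2\rfloor})$ with $\operatorname{wt}t=1$;*
- *in type $D_n$, $\bar Z=k[x]/(x^{\lfloor (n-1)/2\rfloor})$ with $\operatorname{wt}x=2$, and $\operatorname{Aut}\Delta$ acts trivially on $\bar Z$;*
- *in types $E_6$, $E_7$, $E_8$, the maximal ideal of $\bar Z$ has a basis of weights $(3,4)$, $(4,6)$, $(6,10,12)$ respectively.*

*Proof.* These statements are invariant under field extension, so we may take $k=\mathbb C$. By Etingof and Eu [EE, §3], both $\bar Z$ and $HH^1(\Pi)$ have Hilbert series $\sum_{m_i<h/2}q^{2m_i-2}$ for path length, where the $m_i$ are the exponents. This gives the weights in type $E$.

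The derivation $\theta$ is not inner, since an inner derivation of degree zero has opposite eigenvalues on opposite arrows. So $\theta$ spans the degree-zero part of $HH^1$. In types $D$ and $E$, Eu [Eu, §4] proves that $HH^1$ is isomorphic to $\bar Z$ as a graded $Z$-module. This gives the first assertion in those types. His description of the centre in type $D$ gives basis elements $z_{4j}=z_4^j$ of $\bar Z$, symmetric in the two short arms. In type $D_4$ we have $\bar Z=k$.

In type $A_n$, the element $t=\sum_{i<n}(-1)^ia_{i,i+1}a_{i+1,i}$ is central and $e_i\Pi e_i=k[t]e_i$. Both arrows on the edge $\{i,i+1\}$ have annihilator $(t^{\min(i,n-i)})$ in $k[t]$.

Suppose $z(t)\theta=[u,-]$. Then $u=\sum u_i(t)e_i$ and $[u,a_{ij}]=(u_i-u_j)a_{ij}$. This vanishes on the weight-zero arrow of each edge, and hence on both arrows. So $t^{\lfloor n/2\rfloor}$ divides $z(t)$. Comparing dimensions finishes the proof. ∎

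For $z\in Z^\times$, define $\phi_z(x)=z^{\operatorname{wt}(x)}x$ on weight-homogeneous elements. This algebra endomorphism is surjective modulo $\operatorname{rad}^2\Pi$, so it is an automorphism. It depends only on the image of $z$ in $\bar Z$, and
$$\phi_z\phi_{z'}=\phi_{z\,\phi_z(z')}. \tag{5.1}$$

**Proposition 5.2.** *The map $z\mapsto\phi_z$ is a bijection $\bar Z^\times\to\operatorname{Out}_1(\Pi)$.*

*Proof.* Let $d\ge1$. Say that an automorphism $\phi$ has *level $d$* if it fixes all $e_i$ and $\phi(a)-a\in\Pi_{\ge d+1}$ for every arrow $a$. The degree-$d$ part of $\phi-\mathrm{id}$ is then a derivation, which we call the leading term. Leading terms add under composition. For $z\in Z_d$, the leading term of $\phi_{1+z}$ is $z\theta$. For $u\in\bigoplus_i e_i\Pi_de_i$, the leading term of conjugation by $1+u$ is $[u,-]$.

*Surjectivity.* Represent a class in $\operatorname{Out}_1$ by an automorphism $\phi$ fixing all $e_i$. Then $\phi(a_{ij})\equiv\lambda_{ij}a_{ij}$ modulo $\operatorname{rad}^2\Pi$. The relation at $i$ forces $\lambda_{ij}\lambda_{ji}$ to be independent of $j$. By connectedness, it has the same value $\lambda$ on all edges. Since $\Delta$ is a tree, composing with $\phi_\lambda^{-1}$ and with conjugation by a suitable element of $\sum_ik^\times e_i$ gives an automorphism of level $1$.

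If $\phi$ has level $d$, Lemma 5.1 writes its leading term as $z\theta+[u,-]$ with $z\in Z_d$ and $u\in\Pi_d$. The element $u$ commutes with the $e_i$, since the leading term kills them. Composing with the inverses of the two automorphisms above raises the level. After finitely many steps we reach the identity.

*Injectivity.* Suppose that $\phi_z\phi_{z'}^{-1}$ is conjugation by $u$. Then $u$ commutes with all $e_i$. Comparing the products $\lambda_{ij}\lambda_{ji}$ shows that $z$ and $z'$ have the same constant term $z_0$. It follows that the degree-zero part of $u$ is a scalar, which we take to be $1$.

If $z\neq z'$ in $\bar Z$, let $y\in\bar Z_d$ be the lowest term of $z-z'$. Then $\phi_z\phi_{z'}^{-1}$ has level $d$ and leading term $z_0^{-1}y\theta$. If the lowest term $u_e$ of $u-1$ has degree $e<d$, then $u_e$ is central, and we may divide $u$ by $1+u_e$. So we may assume $u\in1+\Pi_{\ge d}$. Then $y\theta$ is inner, contradicting Lemma 5.1. ∎

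*Proof of Theorem B.* We first identify the group law (5.1).

In type $A$, send $z$ to the substitution $t\mapsto tz(t)$. In type $D$, send $z$ to $t\mapsto tz(t^2)$. In both cases (5.1) becomes composition of automorphisms. This gives $\operatorname{Out}_1\cong J_{\lfloor n/2\rfloor}$ in type $A_n$ and $\operatorname{Out}_1\cong J^{\rm odd}_{\lfloor (n-1)/2\rfloor}$ in type $D_n$.

In type $E$, let $\mathfrak m$ be the maximal ideal of $\bar Z$. The $\phi_z$ with $z\in1+\mathfrak m$ form a normal subgroup with complement $k^\times$. By (5.1), conjugation by $\phi_\lambda$ multiplies the weight-$d$ coordinate of $z$ by $\lambda^d$.

For $E_6$ and $E_7$, the weights force $\mathfrak m^2=0$, so the law on $1+\mathfrak m$ is addition in $\mathfrak m$. For $E_8$, write $z=1+\alpha x_6+\beta x_{10}+\gamma x_{12}$, with subscripts denoting weights, and let $x_6^2=cx_{12}$. The law is
$$(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\ \beta+\beta',\ \gamma+\gamma'+7c\alpha\alpha').$$
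It becomes additive on replacing $\gamma$ by $\gamma-\frac72c\alpha^2$, which still has weight $12$. So $\operatorname{Out}_1$ is $G(3,4)$, $G(4,6)$ or $G(6,10,12)$.

Next we show that $\operatorname{Out}(\Pi)\cong\operatorname{Out}_1\times\operatorname{Aut}\Delta$. If $\iota\ne1$, then $\operatorname{Aut}\Delta=\langle\iota\rangle$. The Nakayama automorphism induces $\iota$, is central in $\operatorname{Out}(\Pi)$, and has order two [EE, §4.1]. It therefore provides the second factor. In type $D_{2m+2}$, the group $\operatorname{Aut}\Delta$ acts by permuting arrows. It preserves the colouring and fixes $\bar Z$, so it commutes with all $\phi_z$. In types $E_7$ and $E_8$ it is trivial.

Theorem A now gives $\operatorname{DPic}(\Pi)\cong\operatorname{Out}_1\times(\operatorname{Br}^\iota\rtimes\operatorname{Aut}\Delta)$. Since $\iota$ acts trivially on $\operatorname{Br}^\iota$, this is the table. ∎

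## 6. Symmetrizable Cartan matrices: proof of Theorem C

Let $K$ be algebraically closed and $D=\operatorname{diag}(c_i)$. We refer to [GLS] for the presentation of $\Pi(C,D)$. It has three immediate consequences:

- Factoring out a vertex idempotent gives the algebra of the corresponding submatrices.
- $\Pi(C,D)/I_i\cong K[\varepsilon]/(\varepsilon^{c_i})$.
- If $C$ is symmetric with connected diagram $\Delta$, then all $c_i$ equal some $c$, and $\Pi(C,D)=\Pi_K(\Delta)\otimes K[\varepsilon]/(\varepsilon^c)$.

We quote three results.

**(G1)** In Dynkin type, $\Pi(C,D)$ is finite-dimensional and self-injective [GLS]. The map $w\mapsto I_w$ is a bijection from $W$ to the basic support $\tau$-tilting modules [FG].

**(G2)** Let $R$ be the algebra of a connected non-Dynkin matrix, and write $L_w$ for its ideals $I_w$. Each $L_w$ is a tilting module of projective dimension at most one on both sides, with endomorphism ring $R$. Multiplication gives $L_v\otimes^{\mathbf L}_RL_w\cong L_{vw}$ when lengths add [FG].

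**(K)** Let $S$ and $A$ be algebras over a field, and let $X$ be a perfect complex of $A$-modules without negative self-extensions. Every algebra map $S\to\operatorname{End}_{\mathcal D(A)}(X)$ is induced by a complex of $S$-$A$-bimodules, unique up to isomorphism in $\mathcal D(S^{\rm op}\otimes A)$ [Ke].

From now on $A=\Pi(C,D)$ is as in Theorem C.

**Lemma 6.1.** *There are two-term elements $T_w\in\operatorname{DPic}(A)$, for $w\in W^\iota$, such that $H^0T_w\cong I_w$, and $T_vT_w=T_{vw}$ when lengths add.*

*Proof.* If $C$ is symmetric, tensor the complexes of §2 with $K[\varepsilon]/(\varepsilon^c)$.

Otherwise $w_0$ is central and $\iota=1$. We adapt the covering argument of [AM, §5] and [M, §3]. Add a vertex $0$, joined to the vertex $1$, with $c_{01}=c_{10}=-2$ and $c_0=c_1$. Let $R$ be the resulting non-Dynkin algebra and $N=Re_0R$, so that $A=R/N$.

The idempotent ideal $N$ lies in every $L_w$ with $w\in W$. Since $I_{w_0}=0$ by (2.1), we have $L_{w_0}=N$. Put $X_w=L_w\otimes^{\mathbf L}_RA$. By (G2), this complex is two-term and generates the perfect derived category of $A$. Also $H^0X_w=L_w/L_wN=L_w/N=I_w$.

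Let $u=w^{-1}w_0$. Then $w_0=wu=uw$, with lengths adding. Hence
$$L_w\otimes^{\mathbf L}_RN\cong L_w\otimes^{\mathbf L}_RL_u\otimes^{\mathbf L}_RL_w\cong N\otimes^{\mathbf L}_RL_w.$$
These isomorphisms commute with the multiplication maps to $L_w$. It suffices to check this on $H^0$, where it is associativity. Taking cones gives $X_w\cong A\otimes^{\mathbf L}_RL_w$ as complexes of $R$-bimodules. Since $-\otimes^{\mathbf L}_RL_w$ is an equivalence, we obtain isomorphisms of left $R$-modules
$$\operatorname{Hom}_{\mathcal D(A)}(X_w,X_w[j])\cong\operatorname{Hom}_{\mathcal D(R)}(L_w,A\otimes^{\mathbf L}_RL_w[j])\cong H^j(A).$$

So $X_w$ is a tilting complex, and the action map $R\to\operatorname{End}(X_w)$ has kernel $N$. By dimension, it induces an isomorphism $A\cong\operatorname{End}(X_w)$. Applying (K) with $S=A$ gives $T_w\in\operatorname{DPic}(A)$. Uniqueness in (K) with $S=R$ gives $T_w\cong X_w$ in $\mathcal D(R^{\rm op}\otimes A)$.

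When lengths add, we have in that category
$$T_v\otimes^{\mathbf L}_AT_w\cong L_v\otimes^{\mathbf L}_RX_w\cong X_{vw}\cong T_{vw}.$$
As $R\to A$ is surjective, the resulting isomorphism in $\mathcal D(A)$ respects the left actions of $A$. Uniqueness in (K) gives $T_vT_w=T_{vw}$. ∎

We obtain a homomorphism $\rho:\operatorname{Br}^\iota\to\operatorname{DPic}(A)$. Since $H^0T_{w_0}=0$, the element $T_{w_0}[-1]$ lies in $\operatorname{Out}(A)$.

If $U$ has cohomology in degrees $\le0$, then (S2) gives
$$U\otimes^{\mathbf L}_AT_w^{-1}=\mathbf R\mathrm{Hom}_A(T_w,U)\ \text{ has cohomology in degrees}\le0\iff H^0U\in\operatorname{Fac}I_w. \tag{6.1}$$

### Proof of Theorem C(1)

The first half is a shortening argument of the kind used in [AM, HW]. The second is a Garside argument in the spirit of [BT].

*Transitivity.* Let $U$ be a basic tilting complex. After tensoring with a power of $T_{w_0}$, we may assume that its cohomology lies in degrees $[-m,0]$. If $m=0$, then $U$ is a module of finite projective dimension over a self-injective algebra. So it is projective, and $U\cong A$.

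Let $m\ge1$. By (G1) and (S3), the smallest torsion class containing $H^0U$ is $\operatorname{Fac}I_w$ for a unique $w\in W$.

We claim that $w\in W^\iota$. This needs proof only when $\iota\neq1$. Then $C$ is symmetric, and the Nakayama functor $\nu$ is the twist by an automorphism inducing $\iota$. Basic tilting complexes over self-injective algebras are $\nu$-stable [AR]. Therefore $\operatorname{Fac}I_w=\nu(\operatorname{Fac}I_w)=\operatorname{Fac}I_{\iota(w)}$, which proves the claim.

Now $\operatorname{Hom}(H^0U,H^{-m}U)=\operatorname{Hom}(U,U[-m])=0$. The modules with no nonzero map to $H^{-m}U$ form a torsion class, so $\operatorname{Hom}(I_w,H^{-m}U)=0$. Hence $\operatorname{Hom}(T_w,U[j])=0$ for $j\le-m$. Together with (6.1), this shows that $U\otimes^{\mathbf L}_AT_w^{-1}$ has cohomology in degrees $[-m+1,0]$. Induction on $m$ gives $U\cong\rho(b)_A$ for some $b$.

*Freeness.* Let $B^+$ be the positive monoid of $\operatorname{Br}^\iota$. Let $P$ be the set of $b$ such that $\rho(b)$ has cohomology in degrees $\le0$. It is a monoid containing $B^+$. For $b\in P$ and an $\iota$-stable set $J$, (6.1) and (2.1) give
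$$b\delta_J^{-1}\in P\iff H^0\rho(b)\text{ has no simple quotient }S_j\text{ with }j\in J. \tag{6.2}$$

We show that $P=B^+$. Every element of $\operatorname{Br}^\iota$ has the form $bu^{-1}$ with $b,u\in B^+$. Assume $bu^{-1}\in P$. We prove $bu^{-1}\in B^+$ by induction on the length of $b$.

The case $u=1$ is trivial. Otherwise write $u=u'\delta_J$, with $u'\in B^+$ and $J$ an $\iota$-orbit. Then $b\delta_J^{-1}=(bu^{-1})u'\in P$. By (6.2), $b\neq1$, so $b=b'\delta_{J'}$ with $b'\in B^+$ and $J'$ an orbit. Applying (6.2) to $J$, $J'$ and $J\cup J'$ gives $b\delta_{J\cup J'}^{-1}\in P$.

Write $\delta_{J\cup J'}=v\delta_{J'}=v'\delta_J$ with $v,v'\in B^+$. Then $b'v^{-1}\in P$, so $b'v^{-1}\in B^+$ by induction. Hence $b''=b\delta_J^{-1}=(b'v^{-1})v'$ lies in $B^+$ and is shorter than $b$. Induction applied to $b''u'^{-1}=bu^{-1}$ proves the claim.

If $\rho(g)_A\cong A$, then $\rho(g)\in\operatorname{Out}(A)$ by (S1). So $g$ and $g^{-1}$ both lie in $P=B^+$, and $g=1$. ∎

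### Proof of Theorem C(2)

By part (1) and (S1), each element of $\operatorname{DPic}(A)$ is uniquely of the form $\phi\rho(b)$ with $\phi\in\operatorname{Out}(A)$.

Let $\phi\in\operatorname{Out}_1(A)$. Then $\phi T_w\phi^{-1}$ is two-term with zeroth cohomology $I_w$. By (S2) and (S1), $\phi T_w\phi^{-1}T_w^{-1}\in\operatorname{Out}(A)$. This commutator acts trivially on the Grothendieck group because $\phi$ does. So it lies in $\operatorname{Out}_1(A)$, and
$$T_w\operatorname{Out}_1(A)T_w^{-1}\subseteq\operatorname{Out}_1(A).$$
The same inclusion holds for $T_w^{-1}=T_{w^{-1}w_0}T_{w_0}^{-1}$, since $T_{w_0}$ is a shift of an element of $\operatorname{Out}(A)$. Hence $\operatorname{Out}_1(A)$ is normal in $\operatorname{DPic}(A)$.

An automorphism of $A$ preserves adjacency of vertices and the numbers $c_i=\dim A/I_i$. It therefore induces an element of $\operatorname{Aut}C$.

If $C$ is not symmetric, then $\operatorname{Aut}C=1$ and we are done. If $C$ is symmetric, $\operatorname{Aut}C$ acts on the tensor factor $\Pi_K(\Delta)$ by permuting arrows, and $\operatorname{Out}(A)=\operatorname{Out}_1(A)\rtimes\operatorname{Aut}C$. By Proposition 3.3, this copy of $\operatorname{Aut}C$ normalises $\rho(\operatorname{Br}^\iota)$. So $\rho(\operatorname{Br}^\iota)\rtimes\operatorname{Aut}C$ is a complement to $\operatorname{Out}_1(A)$. ∎

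### Proof of Theorem C(3)

Here $A=\Pi\otimes K[\varepsilon]/(\varepsilon^c)$, with $c\ge2$ and $\Pi=\Pi_K(\Delta)$ of type $D$ or $E$. The derived Picard group acts on the centre: $X$ sends $z$ to the element $\gamma_X(z)$ whose left action on $X$ equals the right action of $z$.

For each $\iota$-fixed vertex $u$, let $\omega_u$ span $e_u(\operatorname{soc}\Pi)e_u$, and put $\ell_u=K\omega_u\varepsilon^{c-1}$. These lines are exactly the minimal ideals of $A$ contained in $Z(A)$. So $\operatorname{Out}(A)$ permutes them.

Let $\alpha_u\in\operatorname{Out}_1(A)$ fix $\Pi$ and send $\varepsilon$ to $\varepsilon+\omega_u\varepsilon^{c-1}$. Then $(\alpha_u-\mathrm{id})Z(A)=\ell_u$.

Suppose that $\operatorname{Out}(A)$ has a normal complement. It meets the normal subgroup $\operatorname{Out}_1(A)$ trivially, so it commutes with each $\alpha_u$ and preserves each $\ell_u$. Consequently all of $\operatorname{DPic}(A)$ permutes the lines $\ell_u$.

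Choose adjacent $\iota$-fixed vertices $i,j$, and let $T=T_{s_i}\in\operatorname{DPic}(\Pi)$. Applying the last conclusion to $T\otimes K[\varepsilon]/(\varepsilon^c)$ shows that $\gamma_T(\omega_j)$ is a multiple of some $\omega_u$. Evaluating on $e_j\in I_i=H^0T$ gives $u=j$. Since $\omega_je_i=0$, right multiplication by $\omega_j$ is zero on $e_iT$ in $\mathcal D(\Pi)$.

The summand $e_iT$ is the minimal projective presentation of $e_iI_i=\operatorname{rad}(e_i\Pi)$, namely
$$e_i\Pi\xrightarrow{(a_{ui})}\bigoplus_{u\sim i}e_u\Pi .$$
A null-homotopy gives elements $h_v\in e_i\Pi e_v$, for $v\sim i$, such that
$$\sum_v h_va_{vi}=0,\qquad a_{ui}h_v=\begin{cases}\omega_j&u=v=j,\\0&\text{otherwise.}\end{cases}$$

Take a Frobenius form $\tau$ on $\Pi$ supported in top degree, with $\tau(xy)=\tau(y\eta(x))$. The automorphism $\eta$ is graded and induces $\iota$. So $\eta(a_{\iota v,i})=\lambda_va_{vi}$ with $\lambda_v\neq0$, and
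$$\lambda_v\,\tau(h_va_{vi})=\tau(a_{\iota v,i}h_v).$$
The right side is nonzero exactly when $v=j$. This contradicts $\sum_vh_va_{vi}=0$. ∎
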